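\documentclass[12pt,twoside]{amsart}
\usepackage[myheadings]{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{construction}[equation]{Construction}

\newcommand{\NN}{\mathbb N}
\newcommand{\mm}{\mathfrak m}

\begin{document}

\title[Sumsets and decreasing Hilbert functions]{Sumsets and Gorenstein local rings with decreasing Hilbert function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Oneto, Strazzanti and Tamone answered a question of M.E. Rossi by showing that the Hilbert function of a one-dimensional Gorenstein local ring can drop by an arbitrarily large amount at any level $h>1$ outside two arithmetic progressions. We give a short direct proof. It covers every $h>1$ and produces the drop at all the levels $2,\dots,h$ at once. To a finite set $X$ of natural numbers we attach a Gorenstein ring whose Hilbert function is read off from the sizes of the sumsets $X+\dots+X$. The same formula gives numerical semigroup rings, reduced rings with zero-divisors and non-reduced rings, over any field.
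\end{abstract}
\maketitle

\section*{\bf Introduction}

Let $(R,\mm,k)$ be a Cohen-Macaulay local ring of dimension one, with Hilbert function $H_R(n)=\dim_k(\mm^n/\mm^{n+1})$. One says that $H_R$ \emph{decreases at level} $h$ when $H_R(h-1)>H_R(h)$. This cannot occur if the associated graded ring of $R$ is Cohen-Macaulay, but it does occur in general, as has been known since the work of J. Herzog and R. Waldi \cite{HW}. Whether it can occur for a Gorenstein ring was asked by M.E. Rossi \cite[Problem 4.9]{R}. A decrease has been ruled out in a number of cases, among them:

\smallskip
\noindent$\bullet$ by F. Arslan and P. Mete \cite{AM}, for Gorenstein monomial curves in $4$-space that satisfy certain arithmetic hypotheses;\\
$\bullet$ by F. Arslan, P. Mete and M. \c{S}ahin \cite{AMS}, for families of monomial curves obtained by gluing;\\
$\bullet$ by T.J. Puthenpurakal \cite{P}, for complete intersections of codimension two with an equation of order two.
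\smallskip

The question was settled by A. Oneto, F. Strazzanti and G. Tamone \cite[Theorem 3.3]{OST}. Given $m\geq1$ and an integer $h>1$ which is not of the form $14+22j$ or $35+46j$ with $j\in\NN$, they found infinitely many one-dimensional Gorenstein local rings with $H_R(h-1)-H_R(h)>m$. Among these are numerical semigroup rings, reduced rings that are not domains, and non-reduced rings. Their proof starts from a family of almost symmetric semigroups, whose Ap\'ery sets are determined by a long case analysis, and from separate examples for $h=2,3$. It then passes repeatedly to quotients of Rees algebras, first to enlarge the drop and finally to reach a Gorenstein ring.

The purpose of this note is to prove their theorem, without the restriction on $h$, by writing the Gorenstein rings down directly. They have the form
\[
R=D+xU+x^2V+x^3W+x^4B,\qquad D=k[[x]],\quad B=D[y]/(y^e-u),
\]
where $U$ is spanned by the powers of $y$ with exponent in a finite set $X$, and $V$ and $W$ are the orthogonal complements of $U$ and $D$ for a natural pairing on $B$. The symmetry of the chain $D\subseteq U\subseteq V\subseteq W\subseteq B$ makes $R$ Gorenstein. Moreover $V$ and $W$ are so large that $\mm^n=x^nU^n+x^{n+1}B$ for $n\geq3$. When $e$ is large this gives
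\[
H_R(n)=e-\big(|(n+1)X|-|nX|\big),
\]
where $nX$ is the set of sums of $n$ elements of $X$, repetitions allowed. Thus $H_R$ decreases as long as the growth of $|nX|$ accelerates, and it suffices to let $X$ consist of $0$ and a few powers of a large integer. The proof uses only textbook commutative algebra and needs no machine computation.

The ingredients have precedents. The closest construction we know is that of L.W. Christensen, A. Gerko and S.B. Iyengar \cite[Section 2]{CGI}, used there to disprove a conjecture of Huneke and Wiegand. Their graded Gorenstein domains come from a chain that is one step shorter, with a single self-orthogonal subspace of a field extension in place of the pair $U\subseteq V$. Like them, we check the Gorenstein property on the socle modulo a parameter. Sets with distinct sums were used by S. Eliahou and J. Fromentin \cite{EF}, in connection with Wilf's conjecture, to build numerical semigroups whose conductor is four times the multiplicity, as ours is. For the link between sumsets and Hilbert functions of graded algebras see \cite{EM}. Finally, the growing number of sums of two fixed generators is already what causes the decrease in \cite[Theorem 2.9]{OST}.

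The note is organized as follows. Section 1 defines the rings and reduces the problem to one on sumsets, see Corollary \ref{drop}. Section 2 provides the required sets. Section 3 contains the main result, Theorem \ref{main}, followed by some examples. One of them has Hilbert function $[1,25,26,26,25,27,28,29,30,31\rightarrow]$, where the arrow means that the last value repeats forever.

\section{\bf Reduction to sumsets}

Throughout, $k$ is a field, $D=k[[x]]$, and $[a,b]$ denotes an interval of integers.

\begin{construction}\label{ring}
Let $X\subseteq\NN$ be a finite set with $0\in X$ and $c:=\max X>0$. Choose an integer $e\geq3c+2$ and an element $u\in D$. The ring $B:=D[y]/(y^e-u)$ is a free $D$-module with basis $1,y,\dots,y^{e-1}$. Put
\[
Y:=\{j\in[0,e-1]\mid e-1-j\notin X\}
\]
and define the following $D$-submodules of $B$:
\[
U:=\sum_{j\in X}Dy^j,\qquad V:=\sum_{j\in Y}Dy^j,\qquad W:=\sum_{j=0}^{e-2}Dy^j,
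\]
\[
\mm:=xU+x^2V+x^3W+x^4B,\qquad R=R(X,e,u):=D+\mm .
\]
\end{construction}

We keep this notation for the rest of the section. Products of submodules are taken in $B$, so that $U^n$ is spanned by the $y^j$ with $j\in nX$. From $2X\subseteq[0,e-2-c]\subseteq Y\subseteq[0,e-2]$ we get
\begin{equation}\label{chain}
D\subseteq U\subseteq U^2\subseteq V\subseteq W\subseteq B.
\end{equation}
Since $y^{i+j}=uy^{i+j-e}$ when $i+j\geq e$, we also have
\begin{equation}\label{orth}
y^iy^j\in W\qquad\text{for all } i,j\in[0,e-1]\text{ with } i+j\neq e-1.
\end{equation}

\begin{lemma}\label{powers}
We have $\mm^2=x^2U^2+x^3W+x^4B$, and $\mm^n=x^nU^n+x^{n+1}B$ for every $n\geq3$.
\end{lemma}

\begin{proof}
By \eqref{orth} and the definition of $Y$ we have $UV\subseteq W$. On the other hand,
\[
X+Y\supseteq\{0,c\}+[0,e-2-c]=[0,e-2]\quad\text{and}\quad X+[0,e-2]\supseteq[0,e-1].
\]
Hence $UV=W$ and $UW=B$. Expanding $\mm\cdot\mm$, we find the terms $x^2U^2$, $x^3UV=x^3W$ and $x^4UW=x^4B$, and all the other terms lie in $x^4B$. This is the first formula.

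Now let $n\geq2$ and assume the formula for $\mm^n$. Then $\mm^n=x^nU^n+x^{n+1}N$ for a module $N$ with $W\subseteq N\subseteq B$. Expanding $\mm\cdot\mm^n$, we find $x^{n+1}U^{n+1}$ and $x^{n+2}UN=x^{n+2}B$, and all the other terms lie in $x^{n+2}B$.
\end{proof}

\begin{proposition}\label{gor}
$R$ is a one-dimensional Gorenstein local ring with maximal ideal $\mm$ and residue field $k$. Moreover $\dim_kB/R=2e$.
\end{proposition}

\begin{proof}
Lemma \ref{powers} and \eqref{chain} give $\mm^2\subseteq\mm$, so $R$ is a subring of $B$ and $\mm$ is an ideal of $R$. Since $xD\subseteq\mm\subseteq xB$, we have $R/\mm=k$. Being a finite extension of $D$, the ring $R$ is Noetherian of dimension one and all its maximal ideals contain $x$. As $\mm^5\subseteq x^5B\subseteq xR$, the only maximal ideal is $\mm$.

By \eqref{chain}, $R$ has the $D$-basis $z_j=x^{w_j}y^j$, $j\in[0,e-1]$, where $w_j=0,1,2,3,4$ according as $j$ belongs to
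\[
\{0\},\qquad X\setminus\{0\},\qquad Y\setminus X,\qquad [0,e-2]\setminus Y,\qquad\{e-1\}.
\]
The involution $j\mapsto j^*:=e-1-j$ exchanges the first of these sets with the fifth and the second with the fourth, so it preserves the third. Therefore $w_j+w_{j^*}=4$. It follows that $\dim_kB/R=\sum_jw_j=2e$ and that $z_jz_{j^*}=z_{e-1}$. For $i\neq j$, the coefficient of $z_{e-1}$ in $z_iz_{j^*}$ is zero by \eqref{orth}.

The classes $\bar z_j$ form a $k$-basis of $R/xR$. Let $r=\sum_i r_i\bar z_i$, with $r_i\in k$, lie in the socle of this ring. The coefficient of $\bar z_{e-1}$ in $r\bar z_{j^*}$ is $r_j$. If $j\neq e-1$, then $z_{j^*}\in\mm$, and so $r_j=0$. Thus the Artinian local ring $R/xR$ has a one-dimensional socle, that is, it is Gorenstein. Since $x$ is a non-zero-divisor, $R$ is Gorenstein too (see \cite[3.2.10 and 3.1.19]{BH} for these two facts).
\end{proof}

\begin{proposition}\label{hilbert}
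Put $a_n:=|nX|$. Then
\begin{align*}
H_R(1)&=e-a_2,\\
H_R(2)&=e-(a_3-a_2)-1,\\
H_R(n)&=e-(a_{n+1}-a_n)\qquad\text{if } n\geq3\text{ and }(n+1)c<e.
\end{align*}
\end{proposition}

\begin{proof}
Let $\ell_n=\dim_kB/\mm^n$, so that $H_R(n)=\ell_{n+1}-\ell_n$. Proposition \ref{gor} gives $\ell_1=2e+1$. If $nc<e$, in particular if $n\leq 3$, then $U^n$ is spanned by $a_n$ of the basis elements $1,y,\dots,y^{e-1}$. Hence Lemma \ref{powers} gives $\ell_2=2e+(e-a_2)+1$, and $\ell_n=ne+(e-a_n)$ whenever $n\geq3$ and $nc<e$. The formulas follow by subtraction.
\end{proof}

\begin{corollary}\label{drop}
If $n\geq2$ and $(n+1)c<e$, then
\[
H_R(n-1)-H_R(n)\ \geq\ (a_{n+1}-2a_n+a_{n-1})-(|X|-1).
\]
\end{corollary}

\begin{proof}
By Proposition \ref{hilbert} the left-hand side equals $(a_{n+1}-2a_n+a_{n-1})-\varepsilon_n$, where $\varepsilon_2=|X|-1$, $\varepsilon_3=1$, and $\varepsilon_n=0$ for $n\geq4$.
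\end{proof}

\section{\bf Construction of sets with many sums}

In view of Corollary \ref{drop}, we need sets for which the second differences of $|nX|$ are large. The usual example of a set with distinct sums is enough.

\begin{lemma}\label{digits}
Let $h,d\geq2$, let $b=h+2$ and let $X=\{0,1,b,\dots,b^{d-1}\}$. Then $a_n=|nX|=\binom{n+d}{d}$ for $1\leq n\leq h+1$, and
\[
a_{n+1}-2a_n+a_{n-1}=\binom{n+d-1}{d-2}\geq\binom{d+1}{3}\qquad\text{for }2\leq n\leq h.
\]
\end{lemma}

\begin{proof}
The elements of $nX$ are the numbers $p_0+p_1b+\dots+p_{d-1}b^{d-1}$ with $p_i\in\NN$ and $\sum_i p_i\leq n$. There are $\binom{n+d}{d}$ such tuples $(p_0,\dots,p_{d-1})$, and for $n<b$ they give distinct numbers by the uniqueness of the expansion in base $b$. Pascal's rule, applied twice, gives the second difference. It is non-decreasing in $n$ and equals $\binom{d+1}{3}$ for $n=2$.
\end{proof}

\section{\bf Gorenstein rings with decreasing Hilbert function}

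So far $u$ has been arbitrary. Its choice determines which kind of ring we get.

\begin{lemma}\label{kinds}
Let $X$, $Y$ and $e$ be as in Construction \ref{ring}.
\begin{enumerate}
\item $R(X,e,x)$ is the ring $k[[S]]=k[[y^s\mid s\in S]]$ of the numerical semigroup
\[
S=\{0\}\cup(e+X)\cup(2e+Y)\cup[3e,4e-2]\cup[4e,\infty).
\]
\item If $e\neq0$ in $k$, then $R(X,e,1)$ is reduced and is not a domain.
\item $R(X,e,0)$ is not reduced.
\end{enumerate}
\end{lemma}

\begin{proof}
{\it i}. Here $B=k[[y]]$ and $x=y^e$. By \eqref{chain}, the ring $R$ consists of the power series in $y$ with exponents in $S$.

{\it ii}. The polynomial $y^e-1$ is separable, so $R$ is contained in the product of fields $k((x))[y]/(y^e-1)$. The elements $x^4(y-1)$ and $x^4(1+y+\dots+y^{e-1})$ of $R$ are non-zero and have product zero.

{\it iii}. The element $x^4y\in R$ is non-zero and nilpotent.
\end{proof}

\begin{theorem}\label{main}
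Let $m\geq1$ and $h>1$ be integers and let $k$ be a field. There are infinitely many pairwise non-isomorphic one-dimensional Gorenstein local rings $R$, with residue field $k$, such that
\[
H_R(n-1)-H_R(n)>m\qquad\text{for every } n=2,\dots,h.
\]
They can be chosen to be all numerical semigroup rings, all reduced rings that are not domains, or all non-reduced rings.
\end{theorem}

\begin{proof}
Take $X$ as in Lemma \ref{digits} with $d=m+3$, and let $c=\max X$. For every $e\geq(h+1)c+2$ and every $u\in D$, the ring $R=R(X,e,u)$ is a one-dimensional Gorenstein local ring by Proposition \ref{gor}. Since $|X|-1=d\geq4$, Corollary \ref{drop} and Lemma \ref{digits} give
\[
H_R(n-1)-H_R(n)\geq\binom{d+1}{3}-d=\frac{d(d^2-7)}{6}>d>m\qquad\text{for }2\leq n\leq h.
\]
Now fix $u\in\{x,1,0\}$ and let $e$ run through the infinitely many admissible values that are non-zero in $k$. The resulting rings are of the required kind by Lemma \ref{kinds}. No two are isomorphic, because their embedding dimensions $H_R(1)=e-a_2$ are different.
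\end{proof}

\begin{remark}\label{all}
For $u=x$ the whole Hilbert function is just as easy to find. Indeed $y^j\in xB$ for $j\geq e$, so these powers of $y$ contribute nothing to $\mm^n=x^nU^n+x^{n+1}B$. Hence the proof of Proposition \ref{hilbert} works without the condition $(n+1)c<e$, provided that $a_n$ is replaced by $a'_n:=|nX\cap[0,e-1]|$. Also, comparing $\mm$ with $\mm^2$ shows that the minimal generators of $S$ are the elements of $(e+X)\cup\big(2e+(Y\setminus2X)\big)$.
\end{remark}

We made no effort to keep the rings of Theorem \ref{main} small, but Construction \ref{ring} also gives small ones. The smallest Gorenstein ring with decreasing Hilbert function in \cite{OST} is that of Example 3.10 there, with multiplicity $38$ and embedding dimension $26$. The two semigroup rings displayed below have embedding dimension $25$ and multiplicities $31$ and $35$.

\begin{example}
Let $h\geq4$, $X=\{0,1,h+2\}$ and $e=(h+1)(h+2)+1$. By Proposition \ref{hilbert} and Lemma \ref{digits}, $H_R(n)=e-n-2$ for $3\leq n\leq h$, so $H_R$ decreases at each of the levels $4,\dots,h$. For $h=4$ and $u=x$ we get the ring of the semigroup
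\[
S=\langle31,32,37,\ 65,66,67,\ 70,\dots,73,\ 75,\dots,85,\ 87,\dots,90\rangle .
\]
Here $a'_1,\dots,a'_9$ are $3,6,10,15,21,25,28,30,31$, and therefore
\[
H_{k[[S]]}=[1,25,26,26,25,27,28,29,30,31\rightarrow].
\]
\end{example}

\begin{example}
Let $X=\{0,1,7,11\}$, $e=35$ and $u=x$. The semigroup is
\begin{equation*}
\begin{split}
S=\langle&35,36,42,46,73,74,75,76,79,80,83,85,86,87,\\
&89,90,91,94,95,96,98,99,100,101,102\rangle .
\end{split}
\end{equation*}
Now $a'_1,\dots,a'_6$ are $4,10,20,30,34,35$, and the Hilbert function decreases at level $2$:
\[
H_{k[[S]]}=[1,25,24,25,31,34,35\rightarrow].
\]
\end{example}

\end{document}
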